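\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mlp}{\ensuremath{\mathsf{MLP}}\xspace}
\newcommand{\kmlp}{\ensuremath{k\text{-}\mathsf{MLP}}\xspace}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\lat}{\mathsf{lat}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Dc}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\E}{E}

\title{Multi-Vehicle Minimum Latency with Service Constraints:\\
Hardness of 7 and a Matching Algorithm on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
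We study the multi-depot minimum latency problem with {\em service constraints}: $k$ vehicles must reach a set of clients with the least total waiting time, and each client specifies which depots may serve it. Post and Swamy gave an $8.497$-approximation for this problem. They also introduced a configuration LP of integrality gap below $3.592$, and left open whether it can be solved.

We prove that the problem is NP-hard to approximate within $7-\ve$, even on trees with unit client weights, and we give a randomized $(7+\ve)$-approximation on trees. So the approximation threshold on trees is exactly $7$, and in general metrics it lies between $7$ and $8.497$. The only earlier hardness result that we know of is the small constant inherited from the traveling salesman problem. We also show that a natural configuration LP has integrality gap exactly $7$ over all metrics, and that with service constraints the stronger LP of Post and Swamy is NP-hard to approximate within $1.94$.

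Our algorithm does not use tours of geometrically increasing length. Each vehicle times its trips by a renewal process, which mixes trips that double the elapsed time with shorter ones. The lower bound is a dual certificate that no way of timing the trips does better.
\end{abstract}

\section{Introduction}\label{intro}
In the {\em minimum latency problem} (\mlp), a vehicle leaves a depot and must visit a set of clients so that the sum of their waiting times is as small as possible. It is one of the basic objectives in vehicle routing, and its approximability is poorly understood. For one vehicle the best published ratio is $\mu^*<3.5912$~\cite{CGRT03}, where $\mu^*\ln\mu^*=\mu^*+1$. For a fleet of $k$ vehicles (\kmlp), Post and Swamy~\cite{PS15} obtained $7.183$ with one depot and $8.497$ with many. The known hardness factors, which come from the traveling salesman problem~\cite{BC94}, are barely above~$1$.

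We consider the multi-depot problem with {\em node-depot service constraints}~\cite[Section 7.2]{PS15}, which we call {\em constrained \kmlp}. The input is a metric $c$, depots $r_1,\ldots,r_k$, and a set of clients. Each client $v$ has a weight $w_v\ge0$ and a nonempty set $S_v\subseteq[k]$ of {\em eligible} vehicles. A solution gives each vehicle $i$ a route from $r_i$, which it travels at unit speed. The {\em latency} of $v$ is the first time at which an eligible vehicle reaches it, and we minimize the weighted sum of the latencies. The constraints model, for example, repair crews with different skills.

The $8.497$-approximation of~\cite{PS15} applies to constrained \kmlp. It samples the tours of different vehicles independently, and this is why its ratio is so much larger than $\mu^*$. Post and Swamy showed that a stronger LP, whose configurations describe all $k$ vehicles at once, has integrality gap at most $\mu^*$, but they could not solve it. This leaves the question of whether the loss from coordinating a fleet is real or an artifact of independent sampling.

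\paragraph{Our results and techniques.}
We show that with service constraints the loss is real, and we determine it exactly on trees.

\begin{theorem}\label{main}
Fix any $\ve>0$.
\begin{enumerate}
\item[(i)] It is NP-hard to approximate constrained \kmlp within $7-\ve$, even for tree metrics and unit weights.
\item[(ii)] On tree metrics, constrained \kmlp has a polynomial-time randomized algorithm with expected cost at most $(7+\ve)\OPT$.
\item[(iii)] Over all metrics, the integrality gap of the configuration LP \eqref{lp} in Section~\ref{lps} is exactly $7$.
\end{enumerate}
\end{theorem}

Here $k$ is part of the input. Part (i) also excludes randomized algorithms unless $\mathrm{NP}=\mathrm{RP}$. It shows that the algorithm of Post and Swamy is within a factor $1.22$ of the best possible for constrained \kmlp, and that their stronger LP cannot be solved for this problem (Corollary~\ref{lp2}). It also contrasts with the PTAS for one vehicle on trees~\cite{Sitters14}.

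Two questions remain open. In general metrics we do not close the gap between $7$ and $8.497$. Also, our lower bound needs the service constraints, and we obtain no new bound for \kmlp without them. For that problem, part (i) says only that a ratio below $7$ requires a method that does not extend to service constraints.

\medskip
The rounding algorithm (Section~\ref{round}) is short. Each vehicle makes a sequence of round trips from its depot, and each trip follows a prefix of a freshly sampled LP path. The new ingredient is the timing. A trip that starts at time $t$ ends at time $t/\xi$, where $\xi$ is the maximum of $\frac12$ and a uniform number in $(0,1)$. Thus half of the trips double the elapsed time, and the others are shorter, sometimes much shorter than their predecessors. The short trips give further chances to nearby clients that were missed.

Suppose that the successful trips for a client formed a Poisson process. Then the first of them would start, in expectation, by $6$ times the client's LP latency, and reaching the client would add one more LP latency. The trips of a single vehicle are dependent, however. The main step of the analysis is a correlation inequality (Lemma~\ref{corr}), which lets us show that this dependence can only help. The rounding works in every metric. On trees we can also solve a sufficiently accurate version of the LP (Section~\ref{trees}).

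The hard instances (Section~\ref{hard}) are spiders with all vehicles at the center. In a yes-instance, every vehicle has a correct arm, and each client is served at the earliest possible time if all vehicles walk straight down their correct arms. In a no-instance, the vehicles can do no better than if they chose arms at random. They must then keep returning to the center to try other arms. We bound the cost of all such strategies with one weight function, read off from our algorithm, under which the contributions of a vehicle's trips telescope.

\paragraph{Related work.}
Blum et al.~\cite{BC94} gave the first constant-factor approximation for \mlp, which was improved in~\cite{GK98,CGRT03}. The problem is NP-hard on trees~\cite{Sitters02}. Approximation algorithms for fleets begin with Fakcharoenphol et al.~\cite{FHR07} and Chekuri and Kumar~\cite{CK04}. Configuration LPs for latency problems were introduced by Chakrabarty and Swamy~\cite{CS11}. The closest work to ours is~\cite{PS15}, from which we take the scheme of independently sampling LP configurations and concatenating the resulting tours. Our dynamic program on trees handles a constant number of path segments at once, an idea used by Sitters~\cite{Sitters14}.

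The model for our results is the tight factor of $4$ for min-sum set cover, due to Feige, Lov\'asz and Tetali~\cite{FLT04}. We borrow from them the idea of placing copies of a hard coverage instance at many time scales. The cyclic shift in our reduction is the one that Kapralov, Post and Vondr\'ak~\cite{KPV13} use for welfare maximization. Sampling at rate $2/t$ appears in the LP-rounding for min-sum set cover of Bansal et al.~\cite{BBFT21}. What differs here is that the samples are trips, which take time and end with a return to the depot. Related phenomena are known in search theory: random geometric scales for the cow-path problem~\cite{KRT96}, search by uncoordinated agents~\cite{FKR16}, and the suboptimality of monotone strategies when detection can fail~\cite{BGMP20}.

\section{Preliminaries}\label{prelim}
Distances are integers, and distinct nodes may be at distance $0$. We assume that $c(r_i,v)\ge1$ for all $i\in S_v$, since any other client is served at time $0$ and can be deleted. Let $n$ be the number of nodes, $c_{\max}$ the largest distance, and $\Gamma=nc_{\max}$.

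We allow routes to wait and to revisit nodes. Shortcutting turns such a solution into simple paths, with each client on the path of exactly one eligible vehicle, and increases no latency. In particular, some optimal solution has all latencies at most $\Gamma$. For a path $P$, we write $c_P(v)$ for the distance to $v$ along $P$.

We use the following form of Feige's theorem on maximum coverage~\cite{Feige98}. It appears in~\cite{FLT04}, and is stated with some additional properties in~\cite[Section 2]{KPV13}.

\begin{theorem}[\cite{Feige98,FLT04}]\label{feige}
For all fixed $c_0,\eta>0$, given a family of subsets of a finite set $U$ and an integer $q$, it is NP-hard to distinguish between the following cases.
\begin{itemize}
\item Yes: some $q$ of the sets cover $U$.
\item No: for every $\ell\le c_0q$, any $\ell$ of the sets leave at least a $(1-1/q)^\ell-\eta$ fraction of $U$ uncovered.
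\end{itemize}
\end{theorem}

We may assume that the family covers $U$. We may also assume that $q$ exceeds any fixed constant, since otherwise exhaustive search decides the instance.

\paragraph{Clocks.}
Let $\xi$ equal $\frac12$ with probability $\frac12$, and be uniform on $[\frac12,1]$ otherwise. Then $\Pr[\xi\le u]=u$ for $u\in[\frac12,1]$, and $\E[\ln(1/\xi)]=\int_0^{\ln2}e^{-x}dx=\frac12$. A {\em clock} is an increasing sequence $(a_m)_{m\in\mathbb Z}$ of positive reals, called {\em ticks}, such that $(\ln a_m)$ is a stationary renewal process with gaps distributed as $\ln(1/\xi)$. We use three standard facts about such processes (see, e.g.,~\cite{DVJ}).
\begin{enumerate}
\item[(C1)] Ticks occur with intensity $2\,dt/t$. Given a tick at $t$ (that is, under the Palm distribution), all the ratios $a_m/a_{m+1}$, before and after $t$, are independent copies of $\xi$.
\item[(C2)] For a fixed $t$, the last tick $\sigma\le t$ is uniform on $[t/2,t]$; its density is $\frac2\sigma\Pr[\sigma/\xi>t]=\frac2t$. Given $\sigma$, the earlier ratios are independent copies of $\xi$. The next tick is independent of them, and is distributed as $\sigma/\xi$ conditioned on exceeding $t$.
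\item[(C3)] The first tick after $t$ is $t/\xi'$, with $\xi'$ uniform on $[\frac12,1]$, and the later ratios are independent copies of $\xi$.
\end{enumerate}
The {\em budget} of tick $a_m$ is $s_m=(a_{m+1}-a_m)/2$, so $s_m\le a_m/2$. The budget $s$ of a tick at time $t$ satisfies
\begin{equation}\label{budget}
\Pr[s\ge\tau]=\Pr\Bigl[\xi\le\frac t{t+2\tau}\Bigr]=
\begin{cases}t/(t+2\tau)&\text{if }0\le\tau\le t/2,\\0&\text{if }\tau>t/2.\end{cases}
\end{equation}

\section{A configuration LP for constrained \kmlp}\label{lps}
Let $\Pc^i$ be the set of simple paths that start at $r_i$ and otherwise visit only clients $v$ with $i\in S_v$. It includes the trivial path. Our LP chooses a distribution over $\Pc^i$ for each vehicle $i$.
\begin{alignat}{3}
\min&\quad&\sum_i\sum_{P\in\Pc^i}z^i_P\sum_{v\in P}&w_vc_P(v)\tag{LP}\label{lp}\\
\text{s.t.}&&\sum_i\sum_{P\in\Pc^i:\,v\in P}z^i_P&=1\qquad&&\forall v\notag\\
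&&\sum_{P\in\Pc^i}z^i_P&=1&&\forall i\notag\\
&&z&\ge0.\notag
\end{alignat}
The rounding algorithm needs only the following information from a fractional solution. The error term $\delta$ will be used in Section~\ref{trees}.

\begin{definition}
A {\em $\delta$-plan} consists of the following.
\begin{itemize}
\item For each client $v$ and $i\in S_v$, a finitely supported function $y^i_v:[1,\infty)\to\mathbb R_+$, with $\sum_{i,\tau}y^i_v(\tau)=1$. We write $Y^i_v(\tau)=\sum_{\tau'\le\tau}y^i_v(\tau')$ and $\lat_v=\sum_{i,\tau}\tau\,y^i_v(\tau)$.
\item For each vehicle $i$ and real $s>0$, a distribution $\Dc^i_s$ over paths in $\Pc^i$ of length at most $s$, such that
\begin{equation}\label{plan}
\Pr_{P\sim\Dc^i_s}\bigl[v\in P\text{ and }c_P(v)\le\tau+\delta s\bigr]\ge Y^i_v(\tau)
\qquad\text{whenever }i\in S_v\text{ and }\tau\le s.
\end{equation}
\end{itemize}
The {\em cost} of the plan is $\sum_vw_v\lat_v$.
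\end{definition}

A solution $z$ to \eqref{lp} gives a $0$-plan of the same cost. Let $y^i_v(\tau)$ be the sum of $z^i_P$ over the paths with $c_P(v)=\tau$. To sample from $\Dc^i_s$, draw $P$ from $z^i$ and keep its longest prefix of length at most $s$.

\section{An LP-rounding algorithm with ratio 7}\label{round}
The following theorem holds in every metric. With $\delta=0$, it proves the upper bound in Theorem~\ref{main}(iii).

\begin{theorem}\label{roundthm}
Given a $\delta$-plan, Algorithm~\ref{alg} serves each client $v$ with expected latency at most $7(1+\delta/2)\lat_v$.
\end{theorem}

\medskip\hrule
\begin{algorithm}\label{alg}
Given a $\delta$-plan, do the following independently for each vehicle $i$.
\begin{enumerate}
\item[R1.] Draw a clock $(a_m)$, with budgets $s_m=(a_{m+1}-a_m)/2$.
\item[R2.] For each $m$ with $a_m\ge2$, make the following {\em trip}. Draw an independent path from $\Dc^i_{s_m}$. Leave $r_i$ at time $a_m$, follow the path, return to $r_i$, and wait until time $a_{m+1}$.
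\end{enumerate}
\end{algorithm}
\hrule\medskip

The path has length at most $s_m$, so the vehicle is back in time. By (C3) with $t=2$, the ticks that are used can be generated one after another. Remark~\ref{trunc} explains when to stop.

\paragraph{Analysis.}
Fix a client $v$, and drop the subscript $v$ from $y^i_v$ and $Y^i_v$. Only the vehicles in $S_v$ matter below.

We attach a random {\em mark} to each trip. Given all the clocks, the marks are independent. A trip of vehicle $i$ with budget $s$ gets mark $\tau$ with probability $y^i(\tau)$ for each $\tau\le s$, and mark $\infty$ otherwise. Inequality \eqref{plan} is a stochastic domination, so we can couple marks with paths such that a trip with finite mark $\tau$ reaches $v$ within $\tau+\delta s$ time units of its start. We call a trip with a finite mark a {\em hit}. A tick before time $2$ has budget less than $1$, so we may regard it as a trip that is never a hit.

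Let $t^*$ be the earliest starting time of a hit, and let $\tau^*$ be the mark of that hit. Its budget is at most $t^*/2$, so the latency of $v$ is at most $(1+\delta/2)(t^*+\tau^*)$. It therefore suffices to show that $\E[t^*+\tau^*]\le7\lat_v$. For each vehicle $i$, define
\begin{align*}
F_i(t)&=\Pr[\text{no trip of $i$ that starts by time $t$ is a hit}],\\
u_i(t)&=\Pr[\text{no earlier trip of $i$ is a hit}\mid\text{a trip of $i$ starts at time $t$}].
\end{align*}
These would be equal for a Poisson process. The next lemma says that a vehicle that has failed so far is at least as likely as usual to be starting a trip.

\begin{lemma}\label{corr}
$u_i(t)\ge F_i(t)$ for all $i$ and all $t>0$.
\end{lemma}

\begin{proof}
We omit the index $i$. By (C1), with independent copies $\xi_1,\xi_2,\ldots$ of $\xi$,
\[
u(t)=\E\prod_{j\ge1}\Bigl(1-Y\bigl(t\,\xi_1\cdots\xi_{j-1}(1-\xi_j)/2\bigr)\Bigr).
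\]
Since $Y$ is nondecreasing, $u$ is nonincreasing.

Let $\sigma$ be uniform on $[t/2,t]$. Put $\alpha(\sigma)=Y((t-\sigma)/2)$ and $\beta=Y(t/4)$, so that $\alpha(\sigma)\le\beta\le1$. Given a tick at $t$, the previous tick is $t/2$ with probability $\frac12$, and is distributed as $\sigma$ otherwise. Hence
\begin{equation}\label{urec}
u(t)=\tfrac12\E\bigl[u(\sigma)(1-\alpha(\sigma))\bigr]+\tfrac12u(t/2)(1-\beta).
\end{equation}
By (C2), we also have $F(t)=\E[u(\sigma)(1-\pi(\sigma))]$. Here $\pi(\sigma)$ is the probability that the trip in progress at time $t$ is a hit, given that it started at $\sigma$.

This trip always has budget at least $(t-\sigma)/2$. Since $t/4\le\sigma/2$, equation \eqref{budget} shows that its budget is at least $t/4$ with conditional probability
\[
\frac{\sigma/(\sigma+t/2)}{\sigma/t}=\frac t{\sigma+t/2}\ge\frac12.
\]
So $\pi(\sigma)\ge\frac12(\alpha(\sigma)+\beta)$, and
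\[
F(t)\le\tfrac12\E\bigl[u(\sigma)(1-\alpha(\sigma))\bigr]+\tfrac12\E[u(\sigma)](1-\beta).
\]
As $u(\sigma)\le u(t/2)$, the right-hand side is at most that of \eqref{urec}.
\end{proof}

By (C1) and \eqref{budget}, the hits of vehicle $i$ with mark $\tau$ start with intensity
\[
h_{i,\tau}(t)=y^i(\tau)\cdot\frac2{t+2\tau}\cdot\mathbf 1[t\ge2\tau].
\]
Let $h=\sum_{i,\tau}h_{i,\tau}$ and $\Phi(t)=\exp\bigl(-\int_0^th\bigr)$. Thus $\Phi(t)$ is the probability of seeing no hit by time $t$ in a Poisson process with the same intensity.

\begin{lemma}\label{poisson}
We have:
\begin{enumerate}
\item[(i)] $\Phi(t)\le\sum_{i,\tau}y^i(\tau)\min\bigl\{1,\frac{16\tau^2}{(t+2\tau)^2}\bigr\}$, and $\int_0^\infty\Phi(t)\,dt\le6\lat_v$;
\item[(ii)] $\int_t^\infty\frac{\Phi(t')}{\Phi(t)}\,dt'\ge t$ for all $t>0$;
\item[(iii)] $\sum_{i,\tau}\tau\,h_{i,\tau}(t)\le\lat_v\cdot h(t)$ for all $t>0$.
\end{enumerate}
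\end{lemma}

\begin{proof}
Integrating $h$ gives $\Phi(t)=\prod_{i,\tau}\min\{1,16\tau^2/(t+2\tau)^2\}^{y^i(\tau)}$. The exponents sum to $1$, so the weighted AM--GM inequality gives the first bound in (i). The minimum integrates over $t\ge0$ to $2\tau+4\tau$, which gives the second.

For (ii), note that $h(t)\le2/t$. Hence $\Phi(t')/\Phi(t)\ge(t/t')^2$ for $t'\ge t$, and we integrate over $t'$.

For (iii), view $y$ as a probability distribution on pairs $(i,\tau)$. The function $\tau\mapsto\frac2{t+2\tau}\mathbf 1[t\ge2\tau]$ is nonincreasing, so its covariance with $\tau$ is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{roundthm}]
The vehicles are independent, so $F(t):=\Pr[t^*>t]=\prod_iF_i(t)$. With probability $1$, no two trips start at the same time. By (C1), the density of the event that the first hit starts at $t$, belongs to vehicle $i$ and has mark $\tau$ is
\[
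f_{i,\tau}(t)=h_{i,\tau}(t)\,u_i(t)\prod_{i'\ne i}F_{i'}(t).
\]
By Lemma~\ref{corr}, we can write $f_{i,\tau}=h_{i,\tau}F+g_{i,\tau}$ with $g_{i,\tau}\ge0$. Note that $g_{i,\tau}(t)=0$ unless $\tau\le t/2$. Let $g=\sum_{i,\tau}g_{i,\tau}$. Then $F'=-hF-g$ almost everywhere, and $F(0)=1$, so
\begin{equation}\label{voc}
F(t')=\Phi(t')-\int_0^{t'}g(t)\,\frac{\Phi(t')}{\Phi(t)}\,dt.
\end{equation}
Integrating over $t'$ and using parts (i) and (ii) of Lemma~\ref{poisson}, we get
\[
\E[t^*]=\int_0^\infty F(t')\,dt'\le6\lat_v-\int_0^\infty t\,g(t)\,dt.
\]
In particular, $t^*$ is finite almost surely, and the last integral is finite. Next, part (iii) and the bound $\int hF\le\int\sum_{i,\tau}f_{i,\tau}=1$ give
\[
\E[\tau^*]=\int_0^\infty\sum_{i,\tau}\tau\bigl(h_{i,\tau}(t)F(t)+g_{i,\tau}(t)\bigr)dt
\le\lat_v+\int_0^\infty\frac t2\,g(t)\,dt.
\]
Adding the two bounds yields $\E[t^*+\tau^*]\le7\lat_v$.
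\end{proof}

\begin{remark}\label{trunc}
Let $\tau_{\max}$ be the largest time in the support of the plan. For $\ve\in(0,1]$, let $H=48\max\{\tau_{\max},\Gamma\}/\ve$. Make only the trips that start by time $H$, and then let each vehicle visit all the clients for which it is eligible. Every latency is now at most $2H+\Gamma\le3H$. By \eqref{voc} and Lemma~\ref{poisson}(i),
\[
\Pr[t^*>H]\le\Phi(H)\le16\,\tau_{\max}\lat_v/H^2.
\]
So stopping adds at most $\ve\,\lat_v$ to the expected latency of $v$. The expected number of trips per vehicle is $O(\log H)$.
\end{remark}

\section{A $(7+\ve)$-approximation algorithm for trees}\label{trees}
We now prove Theorem~\ref{main}(ii). The metric is given by a tree with $n$ nodes. By adding edges of length $0$, we may assume that all depots and clients are distinct nodes. Fix a rational $\ve\in(0,1)$.

\begin{theorem}\label{treeplan}
On a tree, a $2\ve$-plan of cost at most $(1+\ve)^2\OPT$ can be computed in polynomial time.
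\end{theorem}

In a trip with budget $s$, the plan need not distinguish between arrival times below $\ve s$. So each trip involves only a constant number of deadlines, and such paths can be optimized by dynamic programming.

Let $t_j=(1+\ve)^j$ for $j=0,\ldots,J$, where $J$ is the least index with $t_J\ge\Gamma$. Let $K$ be the least integer with $(1+\ve)^{-K}\le\ve$, and let $W_j=\{\max(0,j-K),\ldots,j\}$. Obtain the tree metric $c^j$ by rounding each edge length down to a multiple of $\ve t_j/n^2$. A path $P\in\Pc^i$ has at most $n$ hops, each using at most $n$ tree edges, so
\begin{equation}\label{rounded}
c^j_P(v)\le c_P(v)\le c^j_P(v)+\ve t_j\qquad\text{for all }v\in P.
\end{equation}
Let $\Pc^i_j$ consist of the paths in $\Pc^i$ of $c^j$-length at most $t_j$. Consider the following LP, in which $j$, $l$ and $l'$ range over $\{0,\ldots,J\}$.
\begin{alignat}{3}
\min&\quad&\sum_v\sum_{i\in S_v}\sum_lw_v&t_lx^i_{v,l}\tag{LP$_\ve$}\label{lpe}\\
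\text{s.t.}&&\sum_{i\in S_v}\sum_lx^i_{v,l}&=1&&\forall v\notag\\
&&\sum_{P\in\Pc^i_j}z^i_{P,j}&=1&&\forall i,j\notag\\
&&\sum_{P\in\Pc^i_j:\ v\in P,\ c^j_P(v)\le t_l}z^i_{P,j}&\ge\sum_{l'\le l}x^i_{v,l'}\qquad&&\forall v,\ i\in S_v,\ j,\ l\in W_j\label{cover}\\
&&x,z&\ge0.\notag
\end{alignat}
Its value is at most $(1+\ve)\OPT$. Indeed, take an optimal solution, round each latency up to the next $t_l$, and for each $j$ use the prefixes that visit the clients of latency at most $t_j$.

\begin{lemma}\label{solve}
An optimal solution to \eqref{lpe} can be computed in polynomial time.
\end{lemma}

\begin{proof}
The LP has polynomially many constraints, so by the ellipsoid method~\cite{GLS} it suffices to separate over its dual. For each $i$ and $j$, this is the following problem. We are given deadlines $D_1\le\cdots\le D_q$, namely the numbers $t_l$ for $l\in W_j$, so $q\le K+1$. We are also given rewards $\theta_{v,p}\ge0$, which are zero unless $v$ is a client with $i\in S_v$. We must find $P\in\Pc^i_j$ maximizing
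\[
\sum_{v,p}\theta_{v,p}\,\mathbf 1\bigl[v\in P,\ c^j_P(v)\le D_p\bigr].
\]

We claim that this maximum equals the maximum of $\sum_{v,p}\theta_{v,p}\mathbf 1[v\in T_1\cup\cdots\cup T_p]$ over all nodes $u_0=r_i,u_1,\ldots,u_q$ and subtrees $T_p\ni u_{p-1},u_p$ that satisfy
\begin{equation}\label{dead}
\sum_{p'\le p}\bigl(2c^j(T_{p'})-c^j(u_{p'-1},u_{p'})\bigr)\le D_p\qquad\text{for }p=1,\ldots,q.
\end{equation}
To see this, recall that the shortest walk from $u$ to $u'$ that visits all of a subtree $T\ni u,u'$ has length $2c^j(T)-c^j(u,u')$. Given $P$, let $u_p$ be its last node reached by time $D_p$, and let $T_p$ be the subtree that it traverses between $u_{p-1}$ and $u_p$. These satisfy \eqref{dead} and collect at least the reward of $P$. Conversely, traversing $T_1,\ldots,T_q$ in turn and shortcutting gives a path in $\Pc^i_j$ with at least the reward of the subtrees.

Enumerate $u_1,\ldots,u_q$, and label each node by the set of indices $p$ for which it lies in $T_p$. A node set containing $u_p$ is connected exactly when, on every edge, it contains the endpoint nearer to $u_p$ (in hops) whenever it contains the other endpoint. So the constraints on labels involve only single nodes and adjacent pairs. The reward is a sum over nodes, and each $c^j(T_p)$ is a sum over edges.

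By \eqref{dead}, $c^j(T_p)\le t_j$, so this length takes at most $n^2/\ve+1$ values. Process the tree bottom-up, merging one child at a time. Store the best reward for each label of the current node and each vector of $q$ partial lengths, and check \eqref{dead} at the root. This takes $(n/\ve)^{O(K)}$ arithmetic operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{treeplan}]
Let $(x,z)$ be optimal for \eqref{lpe}, and set $y^i_v((1+\ve)t_l)=x^i_{v,l}$. The cost of the plan is then at most $(1+\ve)^2\OPT$.

Given $s$, let $j\le J$ be the largest index with $(1+\ve)t_j\le s$, and let $\Dc^i_s$ be the distribution $(z^i_{P,j})_P$. If there is no such index, use the trivial path. By \eqref{rounded}, all paths in the support have length at most $s$.

To verify \eqref{plan}, take $\tau\le s$ with $Y^i_v(\tau)>0$. Let $l\le j$ be the largest index with $(1+\ve)t_l\le\tau$, and let $l^+=\max\{l,j-K\}\in W_j$. By \eqref{cover} and \eqref{rounded}, with probability at least $Y^i_v(\tau)$ the path reaches $v$ within time
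\[
t_{l^+}+\ve t_j\le\max\{\tau,\ve t_j\}+\ve t_j\le\tau+2\ve s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Apply Theorem~\ref{roundthm} and Remark~\ref{trunc} to this plan. The expected cost is at most $(7+8\ve)(1+\ve)^2\OPT$.

Once waiting is removed, the routes depend on the clocks only through comparisons of ticks with $H$ and of budgets with the numbers $(1+\ve)t_j$. So polynomially many random bits, and a polynomial cap on the number of trips, suffice to simulate the algorithm to within total variation distance $\ve/(3H)$. This adds at most $\ve\le\ve\,\lat_v$ to the expected latency of each $v$. Rescaling $\ve$ completes the proof.
\end{proof}

\section{A matching lower bound}\label{hard}
We now prove Theorem~\ref{main}(i) and the lower bound in Theorem~\ref{main}(iii). Both use instances of the following form.

A {\em spider instance of depth $D$} has $k$ vehicles, $m$ arms and a set $U$ of {\em types}. Each arm is a path of $D$ unit edges leaving a common center, and all depots are at the center. For each arm $j$ and type $e$ there is a nonempty set $S_{j,e}\subseteq[k]$. For each $j$, $e$ and $d\in\{2,\ldots,D\}$, there is a client at depth $d$ on arm $j$, with eligible set $S_{j,e}$ and weight
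\[
\frac1{d(d-1)}=\int_{d-1}^d\frac{dx}{x^2}.
\]
If every client is served at a time equal to its depth, the cost is
\[
Z=m|U|\sum_{d=2}^D\frac1{d-1}\le m|U|(1+\ln D).
\]
Call the instance {\em $\eta$-diffuse} if, for every arm $j$ and every $X\subseteq[k]$, the fraction of types $e$ with $S_{j,e}\cap X=\emptyset$ is at least $\exp(-m|X|/k)-\eta$.

\begin{lemma}\label{spider}
For every $\ve\in(0,1)$ there are $\eta\in(0,1)$ and $D$ such that every solution to an $\eta$-diffuse spider instance of depth $D$ has cost at least $(7-\ve)Z$.
\end{lemma}

The proof uses the weight function
\[
\varphi(u)=\min\Bigl\{1,\frac{16}{(u+1)^2}\Bigr\}.
\]
It comes from the Poisson process of Lemma~\ref{poisson}: there, a client with a single LP time $\tau$ is still waiting at time $u\tau$ with probability $\varphi(u)$.

\begin{proof}
View the routes as walks in the spider, and its edges as line segments. For real $x\in(1,D]$ and $t\ge0$, let $N_i(x,t)$ be the number of arms in which vehicle $i$ has reached depth $x$ by time $t$. Let $N=\frac1k\sum_iN_i$.

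\smallskip\noindent{\em Step 1: many clients are still waiting.}
Let $X_j$ be the set of vehicles that have reached depth $x$ on arm $j$ by time $t$. The average of $m|X_j|/k$ over the arms is $N(x,t)$. A client at depth $\lceil x\rceil$ on arm $j$ is unserved at time $t$ if its eligible set misses $X_j$. By diffuseness and convexity, at least a fraction $e^{-N(x,t)}-\eta$ of the clients at depth $\lceil x\rceil$ are therefore unserved at time $t$. A client's latency is the total time for which it is unserved. So for any $B\ge2$,
\[
\frac{\text{cost}}{m|U|}\ge\int_1^D\frac1{x^2}\int_0^{Bx}\bigl(e^{-N(x,t)}-\eta\bigr)\,dt\,dx.
\]

\smallskip\noindent{\em Step 2: linearization.}
For every $p>0$, convexity gives $e^{-N}\ge p(1-\ln p)-pN$. Taking $p=\varphi(t/x)$, we obtain
\begin{equation}\label{lin}
\frac{\text{cost}}{m|U|}\ge(I_B-\eta B)\ln D-\frac1k\sum_iR_i,
\end{equation}
where
\[
I_B=\int_0^B\varphi(u)\bigl(1-\ln\varphi(u)\bigr)du,
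\qquad
R_i=\int_1^D\frac1{x^2}\int_0^{Bx}\varphi(t/x)\,N_i(x,t)\,dt\,dx.
\]
Substituting $z=(u+1)/4$ for $u\ge3$ shows that
\[
\lim_{B\to\infty}I_B=3+4\int_1^\infty\frac{1+2\ln z}{z^2}\,dz=15.
\]

\smallskip\noindent{\em Step 3: $R_i\le8\ln(BD)$ for every vehicle.}
Split the walk of vehicle $i$ into excursions at its visits to the center; the last excursion need not return. Suppose that excursion $l$ starts at time $a_l$ and reaches depth $s_l\in[1,D]$. Then $a_{l+1}\ge a_l+2s_l$.

Each excursion stays within one arm, and excursion $l$ reaches depth $x$ no earlier than time $a_l+x$. So $N_i(x,t)$ is at most the number of $l$ with $x\le s_l$ and $a_l+x\le t$. Excursions with $a_l>BD$ contribute nothing to $R_i$. Any other excursion contributes at most
\[
\int_1^{s_l}\frac1{x^2}\int_{a_l+x}^\infty\frac{16x^2}{(t+x)^2}\,dt\,dx
=\int_1^{s_l}\frac{16}{a_l+2x}\,dx
=8\int_{a_l+2}^{a_l+2s_l}\frac{dz}z.
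\]
The intervals $[a_l+2,\,a_l+2s_l]$ are disjoint subsets of $[2,(B+2)D]$. Hence $R_i\le8\ln\frac{(B+2)D}2\le8\ln(BD)$.

\smallskip
Now choose $B\ge2$ with $I_B\ge15-\ve/4$, and let $\eta=\ve/(4B)$. By \eqref{lin},
\[
\frac{\text{cost}}{m|U|}\ge\Bigl(7-\frac\ve2\Bigr)\ln D-8\ln B.
\]
This is at least $(7-\ve)(1+\ln D)$ once $D$ is a large enough constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Take $\eta$ and $D$ from Lemma~\ref{spider}. Apply Theorem~\ref{feige} with $c_0=\ln(1/\eta)$ and error $\eta/2$. Let the sets be $A_a\subseteq U$ for $a\in\mathbb Z_m$. We may assume that $q$ is so large that $(1-1/q)^{\beta q}\ge e^{-\beta}-\eta/2$ for all $\beta\in[0,c_0]$.

Build a spider instance of depth $D$ with types $U$, arms indexed by $\mathbb Z_m$, and $k=qm$ vehicles indexed by $(b,a)\in[q]\times\mathbb Z_m$. Set
\[
S_{j,e}=\{(b,a):e\in A_{a+j}\}.
\]
Thus, on arm $j$, vehicle $(b,a)$ can serve exactly the types in $A_{a+j}$.

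In the yes case, let $A_{a_1},\ldots,A_{a_q}$ cover $U$. Send vehicle $(b,a)$ straight down arm $a_b-a$. Then arm $j$ receives the vehicles $(b,a_b-j)$ for $b\in[q]$, which together serve every type. The cost is $Z$.

In the no case, we check that the instance is $\eta$-diffuse. Fix an arm and a set $X$ of vehicles, and let $\beta=m|X|/k=|X|/q$. If $\beta>c_0$, then $e^{-\beta}-\eta<0$ and there is nothing to prove. Otherwise, the types that $X$ can serve on this arm form a union of at most $\beta q$ of the sets. So the fraction of types that it cannot serve is at least $(1-1/q)^{\beta q}-\eta/2\ge e^{-\beta}-\eta$. By Lemma~\ref{spider}, every solution costs at least $(7-\ve)Z$.

To obtain unit weights, replace each client at depth $d$ by $D!/(d(d-1))$ copies. As $D$ is a constant, the reduction takes polynomial time.

One can also make all distances positive. Let $n$ count the nodes, including all depots and copies. Multiply the edge lengths by $M=\lceil n/\ve\rceil$, and attach each depot and client by its own edge of length $1$. In the no case the optimum grows by a factor of at least $M$. In the yes case, a client at depth $d\ge2$ is served by time $Md+2n\le(1+\ve)Md$. Rescaling $\ve$ gives the theorem.
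\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
The upper bound follows from Theorem~\ref{roundthm}. For the lower bound, take $\eta$ and $D$ from Lemma~\ref{spider}. Consider the spider instance with $m$ arms and $k=m^2$ vehicles, whose types are all the $m$-element subsets of $[k]$, with $S_{j,e}=e$.

Let each vehicle choose each arm with weight $1/m$, and walk down it, visiting all the clients that it may serve. Every client has $m$ eligible vehicles, so this solution is feasible for \eqref{lp}. Its cost is $Z$.

If $|X|=\beta m$ with $\beta\le\ln(1/\eta)$, then for large $m$ the fraction of types that miss $X$ is
\[
\prod_{l=0}^{m-1}\Bigl(1-\frac{|X|}{k-l}\Bigr)\ge\Bigl(1-\frac\beta{m-1}\Bigr)^m.
\]
The right-hand side tends to $e^{-\beta}$ uniformly in this range of $\beta$. For larger $\beta$ the diffuseness condition is trivial. So the instance is $\eta$-diffuse for large $m$, and its optimum is at least $(7-\ve)Z$.
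\end{proof}

\section{Extensions and consequences}\label{extn}

\subsection{The LPs of Post and Swamy}
The $8.497$-approximation of~\cite{PS15} rounds an LP, denoted $(\mathrm{LP}_\Pc)$ there, that has a distribution over paths of length at most $t$ for each vehicle and each time $t$. Taking prefixes turns the fractional solution in the last proof into a solution to that LP of the same cost. So with service constraints, its integrality gap lies between $7$ and $8.497$.

Their stronger LP, which we call LP2, has for each $t$ a distribution over {\em $k$-tuples} of rooted paths of length at most $t$. This distribution must cover each client to the extent that the client is served by time $t$. In the relaxed version LP2$^{(1+\gamma)}$, the tuples consist of trees of cost at most $(1+\gamma)t$, and their total weight may be $1+\gamma$.

Theorem 4.2(ii) of~\cite{PS15} rounds a solution to LP2$^{(1+\gamma)}$, for $0\le\gamma<1/\mu^*$, at a loss of a factor $\mu^*/(1-\mu^*\gamma)$. With service constraints, a tuple covers $v$ if $v$ lies on the path or tree of an eligible vehicle. The proof in~\cite[Section 8]{PS15} uses only the lengths of the sampled trees and the probability that a sampled tuple covers $v$, so it applies without change.

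\begin{corollary}\label{lp2}
For constrained \kmlp, even on trees, it is NP-hard
\begin{enumerate}
\item[(i)] to approximate the optimal value of LP2 within a factor $1.94$;
\item[(ii)] to find a solution to LP2$^{(9/8)}$ whose cost is at most the optimal value of LP2.
\end{enumerate}
\end{corollary}

\begin{proof}
Use the instances in the proof of Theorem~\ref{main}(i), with a small $\ve$. In the yes case, LP2 has value at most $Z$. In the no case, the rounding theorem shows that its value is at least $(7-\ve)Z/\mu^*>1.94\,Z$. It also shows that every solution to LP2$^{(9/8)}$ costs at least $(7-\ve)(1-\mu^*/8)Z/\mu^*>Z$. So either task would distinguish the two cases.
\end{proof}

\subsection{Heterogeneous fleets}
Sections~\ref{lps}--\ref{trees} use the metric only to measure the route of one vehicle at a time. They therefore remain valid when each vehicle $i$ has its own metric of travel times, with $c_{\max}$ taken over all vehicles. The integrality gap of \eqref{lp} is still exactly $7$. If every vehicle's metric is a tree metric, possibly on a different tree, the approximation threshold is also still $7$. This includes vehicles with different speeds on a common tree.

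\end{document}
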